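\documentclass[a4paper,fleqn]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label={\rm(\roman*)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DD}{\,\mathrm{d}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{flushleft}
{\Large\bf Eigenvalue asymptotics of canonical systems:\\[2mm]
local formulae of arbitrary precision}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
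\end{center}

{\small\noindent
\textbf{Abstract:}
Langer, Reiffenstein and Woracek determined the Stieltjes transform of the eigenvalue counting function of a two-dimensional canonical system up to fixed multiplicative constants, and left open the characterisation of actual asymptotics. We construct explicit kernels for which the constants are $(1-2^{-N/2})^{\pm2}$, with $N$ arbitrarily large. We then treat the counting functions $n^\pm$ of the positive and the negative spectrum themselves. Without any assumption on the spectrum, we give a sum of local terms that lies between $n^\pm(e^{-3\eps}r)$ and $n^\pm(e^{3\eps}r)$. Each term involves $\mathrm O(\eps^{-2})$ integrals of the Hamiltonian, and this order is optimal. As a consequence we characterise the relation $n^\pm(r)\sim g(r)$ for regularly varying $g$ of any index.

\medskip\noindent
\textbf{AMS MSC 2020:} 34L20, 34L15, 34C10, 30D15\\
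\textbf{Keywords:} canonical system, eigenvalue asymptotics, Pr\"ufer angle, regular variation}

\section{Introduction}

We study two-dimensional \emph{canonical systems}
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},
\end{equation}
whose \emph{Hamiltonian} $H$ is real, positive semi-definite and locally integrable. Strings, Jacobi matrices, and Schr\"odinger and Dirac operators can all be brought into this form; see \cite{Rem,RWsurvey}. Let $n_H^+(r)$ and $n_H^-(r)$ count the spectral points of the model operator in $(0,r)$ and $(-r,0)$, and put $n_H:=n_H^++n_H^-$. Our subject is the following question:
\begin{equation}\label{question}
\text{\emph{Given a regularly varying function $g$, when is $n_H(r)\sim g(r)$, or $n_H^\pm(r)\sim g(r)$?}}
\end{equation}
Answers are known in particular situations. For integrable $H$, the Krein--de~Branges formula gives $\lim n_H^\pm(r)/r=\frac1\pi\int_a^b\sqrt{\det H}$. Asymptotics for self-similar strings are found in \cite{SV,VS}. Results for general Hamiltonians concern orders of magnitude. Romanov and Woracek \cite{RW} characterise discreteness and treat densities of order larger than $1$, and Remling and Scarbrough \cite{RS2} locate the distance of the essential spectrum from $0$ up to fixed factors.

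The work closest to ours is that of Langer, Reiffenstein and Woracek \cite{LRW}. Assume that the spectrum $\sigma_H$ is discrete and $\int_a^bh_1<\infty$, and set
\begin{equation}\label{Sdef}
\mc S_H(r):=r^2\int_0^\infty\frac1{t+r^2}\cdot\frac{n_H(\sqrt t)}t\DD t
=\sum_{\lambda\in\sigma_H}\log\Bigl(1+\frac{r^2}{\lambda^2}\Bigr).
\end{equation}
Their main theorem, \cite[Theorem~3.2]{LRW}, provides an explicit kernel $K_H$ and universal constants $C_\pm$ such that, for $r$ above an explicit threshold,
\begin{equation}\label{old}
C_-\int_a^bK_H(t;r)\DD t\le\mc S_H(r)\le C_+\int_a^bK_H(t;r)\DD t.
\end{equation}
The kernel is \emph{local}. Away from $a$ it equals $h_1(t)/\int_{\hat s}^th_1$, where the window $(\hat s,t)$ is chosen so that $r^2\det\int_{\hat s}^tH$ is of size one. The authors point out that their method cannot bring $C_-$ and $C_+$ arbitrarily close together, and hence cannot answer \eqref{question}.

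Our first main result, Theorem~\ref{T1}, removes this limitation. For each $N\ge3$ we define a local kernel $K_H^{[N]}$ of the same shape, in which $h_1$ is weighted by an explicit polynomial in $r$, and prove that
\begin{equation}\label{new1}
(1-2^{-N/2})^2\int_a^bK_H^{[N]}(t;r)\DD t\le\mc S_H(r)\le
(1-2^{-N/2})^{-2}\int_a^bK_H^{[N]}(t;r)\DD t,\qquad r>0.
\end{equation}
This answers \eqref{question} for $n_H$ when the index of $g$ lies in $(0,2)$.

The transform $\mc S_H$ has limitations of its own. It is infinite unless the resolvents are Hilbert--Schmidt operators, and it does not see the signs of the eigenvalues. In our second main result, Theorem~\ref{T2}, we dispense with it. For every definite Hamiltonian, with discrete spectrum or not, we construct sums $\mc N_{H,\eps}^\pm(r)$ of local non-negative integers such that
\begin{equation}\label{new2}
n_H^\pm(e^{-3\eps}r)\le\mc N_{H,\eps}^\pm(r)\le n_H^\pm(e^{3\eps}r),\qquad r>0,\quad0<\eps\le\tfrac13.
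\end{equation}
There is no additive error and no factor in front of $n_H^\pm$. Hence \eqref{new2} answers \eqref{question} for all indices and for each sign. It also determines every single eigenvalue up to a factor $e^{3\eps}$. Each summand depends only on the integrals of $H$ over about $8\eps^{-2}$ consecutive intervals of the partition introduced in \cite[Definition~5.1]{LRW}. In Theorem~\ref{T3} we show that this is optimal: the precision of a formula whose summands involve $L$ such integrals is at best of order $L^{-1/2}$. In particular, no formula of this kind is exact.

The two proofs use different methods. For \eqref{new1} we integrate the logarithmic derivative of an entry of the fundamental solution, as is done in \cite{LRW}. In place of the Weyl coefficient estimates used there, we expand the squared modulus of this entry in a series with non-negative terms and express Weyl discs through the same series. The proof of \eqref{new2} rests on oscillation theory as developed in \cite{RS1}. Here the difficulty is locality. Cutting the interval and imposing boundary conditions usually changes the count by a bounded amount per cut, and we may need infinitely many cuts to count finitely many eigenvalues. We show that the boundary conditions can be chosen, from local data alone, in such a way that nothing is lost.

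\subsubsection*{Structure of the manuscript}

Section~\ref{S2} contains notation and the results we quote. We prove \eqref{new1} in Section~\ref{S3}, and \eqref{new2} together with its optimality in Section~\ref{S4}. Section~\ref{S5} has two applications. First, for integrable $H$ and $g$ of positive index, the relation $n_H\sim g$ depends only on the asymptotic behaviour of $\det\int_s^tH$ as $t-s\to0$. Second, we evaluate \eqref{new1} for a Hamiltonian built from the Weierstra\ss\ function. This gives asymptotics in the whole range of parameters for which the order of magnitude was conjectured in \cite[\S7.2]{LRW}.

\section{Preliminaries}\label{S2}

\subsection{Canonical systems}

We use the terminology of \cite[\S2]{LRW}. The set $\bb H_{a,b}$ consists of all Hamiltonians on $(a,b)$ that are integrable on $(a,c)$ for each $c<b$ and are non-zero a.e. We speak of the \emph{limit circle case} if $H$ is integrable on $(a,b)$, and of the \emph{limit point case} otherwise. Put $\xi_\phi:=(\cos\phi,\sin\phi)^T$. An interval is \emph{indivisible of type $\phi$} if $H=(\tr H)\xi_\phi\xi_\phi^T$ a.e.\ on it, and $H$ is \emph{definite} if $(a,b)$ is not indivisible.

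For definite $H$, let $A_H$ be the operator part of the self-adjoint realisation of \eqref{sys} with $y_1(a)=0$ and, in the limit circle case, $y_2(b)=0$. Then $n_H^+(r),n_H^-(r)\in\bb N_0\cup\{\infty\}$ are the ranks of its spectral projections for $(0,r)$ and $(-r,0)$. Conjugation with $\diag(1,-1)$ shows that replacing $h_3$ by $-h_3$ interchanges $n_H^+$ and $n_H^-$. If $\int_a^bh_1<\infty$, then $0$ is not an eigenvalue.

The fundamental solution $W=(w_{ij})$ is defined by $\partial_tW(t;z)J=zW(t;z)H(t)$ and $W(a;z)=I$. Its transposed rows solve \eqref{sys}, and $\det W=1$. The quotients $w_{12}/w_{22}$ and $-w_{21}/w_{22}$ are Nevanlinna functions of $z$. By \cite[\S\S3.2, 3.3]{LRW}, if $\sigma_H$ is discrete and $\int_a^bh_1<\infty$, then
\begin{equation}\label{Sw}
\mc S_H(r)=\lim_{t\to b}\log|w_{22}(t;ir)|^2\in[0,\infty].
\end{equation}
In the limit circle case $\sigma_H$ is the zero set of $w_{22}(b;\cdot)$. We take this as the definition of $\sigma_H$ when $H$ is integrable but not definite.

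\subsection{The function $\det\Omega$}\label{S22}

Set $\Omega(s,t)=\Omega_H(s,t):=\int_s^tH(x)\DD x$. By \cite[Lemmata~2.9, 2.10]{LRW}, the continuous function $\det\Omega(s,t)$ vanishes exactly when $(s,t)$ is indivisible, and is strictly monotone in each variable where it is positive. If $H$ is definite and in the limit point case, then $\det\Omega(a,b):=\lim_{t\to b}\det\Omega(a,t)=\infty$.

For a real symmetric matrix $M$ let $M^\sharp:=JMJ^T$ be its adjugate, and put
\[
\Delta(x,x'):=\tr\bigl(H(x)^\sharp H(x')\bigr)=h_1(x)h_2(x')+h_2(x)h_1(x')-2h_3(x)h_3(x')\ge0.
\]
We call $\Delta$ the \emph{density} of $H$, because
\begin{equation}\label{dens}
\det\Omega(s,t)=\iint_{s<x<x'<t}\Delta(x,x')\DD x\DD x'.
\end{equation}
For $H=\xi_\varphi\xi_\varphi^T$ we have $\Delta(x,x')=\sin^2(\varphi(x)-\varphi(x'))$; cf.\ \cite[\S6.1]{LRW}.

\subsection{Pr\"ufer angles}\label{S23}

Let $T$ be a real $2\times2$-matrix with $\det T>0$. A \emph{lift} of $T$ is a continuous map $f\colon\bb R\to\bb R$ such that $T\xi_\theta$ is a positive multiple of $\xi_{f(\theta)}$ for all $\theta$. The lifts form a group of increasing homeomorphisms that commute with $\theta\mapsto\theta+\pi$. In particular, conjugation within this group preserves pointwise inequalities.

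For $z=\lambda\in\bb R$ the polar angle of a real solution of \eqref{sys} satisfies
\[
\theta'=\lambda\,\xi_\theta^TH\xi_\theta.
\]
The map $\Theta_{s,t}^\lambda\colon\theta(s)\mapsto\theta(t)$ is a lift of the transfer matrix from $s$ to $t$, and it is non-decreasing in $\lambda$. We write $\theta(t;\lambda):=\Theta_{a,t}^\lambda(\frac\pi2)$.

For definite $H$ we distinguish three cases and define an angle $\chi\in(-\frac\pi2,\frac\pi2]$.
\begin{itemize}
\item[(A)] $H$ is in the limit circle case. We set $\chi:=0$.
\item[(B)] $H$ is in the limit point case and ends with a maximal indivisible interval $(c,b)$ of type $\phi$. We choose $\chi\equiv\phi+\frac\pi2\pmod\pi$. The final interval acts as the boundary condition $y(c)\in\bb C\xi_\chi$. In the next lemma and in Section~\ref{S4} we remove it and write $b$ for $c$.
\item[(C)] $H$ is in the limit point case and does not end with an indivisible interval. We set $\chi:=\frac\pi2$.
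\end{itemize}
The next statement is \cite[Lemma~2.2 and Theorem~2.3]{RS1}, after a rotation and a reparameterisation.

\begin{lemma}\label{osc}
Let $\lambda>0$. In cases {\rm(A)} and {\rm(B)}, the number $m_H(\lambda):=\lfloor\frac1\pi(\theta(b;\lambda)-\chi)\rfloor$ is the number of eigenvalues in $(0,\lambda]$. In case {\rm(C)}, the number $m_H(\lambda):=\lim_{t\to b}\lfloor\frac1\pi(\theta(t;\lambda)-\chi)\rfloor$ equals $n_H^+(\lambda)$. Thus, in all cases, $n_H^+(\lambda)\le m_H(\lambda)\le n_H^+(\lambda')$ for $\lambda'>\lambda$.
\end{lemma}

\section{The Stieltjes transform of the counting function}\label{S3}

Our kernels are built from higher analogues of \eqref{dens}. Set $D_0:=1$ and
\begin{align*}
D_n(s,t)&:=\int_{s<x_1<\dots<x_{2n}<t}\ \prod_{j=1}^n\Delta(x_{2j-1},x_{2j})\DD x_1\cdots\DD x_{2n},\\
Z_N(s,t)&=Z_N(s,t;r):=\sum_{n=0}^N(2r^2)^nD_n(s,t).
\end{align*}
Then $D_1=\det\Omega$ and $0\le D_n\le D_1^n$. Hence $Z_N$ is continuous, increases with the interval $(s,t)$, and is strictly decreasing in $s$ where it exceeds $1$.

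\begin{definition}\label{Kdef}
Let $N\ge3$, $r>0$ and $t\in(a,b)$. If $Z_N(a,t)\ge2^{N/2}$, let $\hat s\in[a,t)$ be the unique point with $Z_N(\hat s,t)=2^{N/2}$, and set
\[
K_H^{[N]}(t;r):=\frac{Z_N(\hat s,t)\,h_1(t)}{\int_{\hat s}^tZ_N(\hat s,x)\,h_1(x)\DD x}.
\]
Otherwise set
\[
K_H^{[N]}(t;r):=\frac{2r^2U_N(t)h_1(t)}{1+2r^2\int_a^tU_N(x)h_1(x)\DD x},\qquad
U_N(t):=\int_a^th_2(x)Z_N(x,t)\DD x.
\]
\end{definition}

\noindent
The first denominator is positive because $\det\Omega(\hat s,t)>0$. The point $\hat s$ is non-decreasing in $t$, so the kernel is measurable.

\begin{theorem}\label{T1}
Let $H\in\bb H_{a,b}$ be definite, with discrete spectrum and $\int_a^bh_1<\infty$. Then, for all $N\ge3$ and $r>0$,
\[
(1-2^{-N/2})^2\int_a^bK_H^{[N]}(t;r)\DD t\le\mc S_H(r)\le
(1-2^{-N/2})^{-2}\int_a^bK_H^{[N]}(t;r)\DD t,
\]
where the value $\infty$ is allowed.
\end{theorem}

\begin{corollary}\label{C1}
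Let $H$ be as in Theorem~\ref{T1}, let $g$ be regularly varying with index $\rho\in(0,2)$, and let $N(r)\ge3$ be integers tending to infinity, however slowly. Then, as $r\to\infty$,
\[
n_H(r)\sim g(r)\quad\Longleftrightarrow\quad
\int_a^bK_H^{[N(r)]}(t;r)\DD t\sim\frac\pi{\sin(\pi\rho/2)}\,g(r).
\]
\end{corollary}

\begin{proof}
The Valiron--Titchmarsh theorem \cite[\S7.2]{BGT}, applied to $\prod_{\lambda\in\sigma_H}(1+z/\lambda^2)$, says that
\begin{equation}\label{VT}
n_H(r)\sim g(r)\quad\Longleftrightarrow\quad\mc S_H(r)\sim\frac\pi{\sin(\pi\rho/2)}\,g(r).
\end{equation}
Now use Theorem~\ref{T1}.
\end{proof}

\noindent
We prove Theorem~\ref{T1} in two stages. First we express $|w_{22}(t;ir)|^2$ through the full series $Z:=\lim_{N\to\infty}Z_N$. Then we show that its logarithmic derivative is almost determined by a window on which $Z$ is large.

\subsection{A series with non-negative terms}

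In the language of statistical mechanics, $Z$ is the partition function of a gas of non-overlapping intervals. This is the viewpoint of the next proof.

\begin{lemma}\label{trunc}
We have $Z\le\exp(2r^2\det\Omega)$. If $N\ge3$, $\eps:=2^{-N/2}$ and $Z_N(s,t)\le\frac1\eps$, then
\[
(1-\eps)Z(s,t)\le Z_N(s,t)\le Z(s,t).
\]
\end{lemma}

\begin{proof}
Equip the set of subintervals $(x,x')$ of $(s,t)$ with the measure $\Delta(x,x')\DD x\DD x'$. Then $n!D_n$ is the product measure of the set of all $n$-tuples of pairwise disjoint intervals. Dropping disjointness gives $n!D_n\le D_1^n$. This proves the first assertion and the continuity of $Z$.

Dropping disjointness only between the first $m$ and the last $n-m$ intervals gives $\binom nmD_n\le D_mD_{n-m}$. Summation over $m$ and $n$ yields $\sum_n2^n(2r^2)^nD_n\le Z^2$, and hence
\begin{equation}\label{tail}
Z-Z_N\le2^{-N-1}Z^2=\tfrac12\eps^2Z^2.
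\end{equation}
If $Z(s,x)=\frac2\eps$ for some $x\in[s,t]$, then \eqref{tail} gives $\frac1\eps\le2$, which is false. Since $Z(s,s)=1$, we conclude that $Z(s,t)<\frac2\eps$. Now \eqref{tail} shows that $Z-Z_N\le\eps Z$.
\end{proof}

\noindent
Let $y$ solve \eqref{sys} with $z=ir$, that is,
\[
y_1'=-ir(h_3y_1+h_2y_2),\qquad y_2'=ir(h_1y_1+h_3y_2).
\]
Put $u:=\Im(\overline{y_1}y_2)$ and $P:=(\Re(y_i\overline{y_j}))_{i,j=1}^2$. Then $\det P=u^2$, and differentiation gives
\begin{equation}\label{lor}
u'=r\tr(HP),\qquad P'=2ru\,H^\sharp.
\end{equation}
This is the classical passage from $\mathrm{SL}_2(\bb C)$ to the Lorentz group. We regard \eqref{lor} as a linear system for a real number $u$ and a real symmetric matrix $P$.

\begin{lemma}\label{series}
Every solution of \eqref{lor} satisfies, for $s\le t$,
\begin{equation}\label{uform}
u(t)=u(s)Z(s,t)+r\int_s^t\tr\bigl(H(x)P(s)\bigr)Z(x,t)\DD x.
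\end{equation}
In particular, with $U(t):=\int_a^th_2(x)Z(x,t)\DD x$,
\begin{equation}\label{wform}
|w_{22}(t;ir)|^2=1+2r^2\int_a^tU(x)h_1(x)\DD x.
\end{equation}
\end{lemma}

\begin{proof}
Eliminating $P$ leads to the Volterra equation
\[
u(t)=u(s)+r\int_s^t\tr\bigl(H(x)P(s)\bigr)\DD x+2r^2\iint_{s<x<x'<t}u(x)\Delta(x,x')\DD x\DD x'.
\]
Its Neumann series is \eqref{uform}, because $\iint_{c<x<x'<t}D_n(c,x)\Delta(x,x')\DD x\DD x'=D_{n+1}(c,t)$. For $y=(w_{21},w_{22})^T$ we have $u(a)=0$ and $P(a)=\diag(0,1)$. Thus $u=rU$ and $P_{22}'=2r^2Uh_1$.
\end{proof}

\subsection{Passing to a window}

The next lemma bounds the imaginary parts of the points of a Weyl disc in terms of $Z$.

\begin{lemma}\label{window}
Set $k(t):=\partial_t\log|w_{22}(t;ir)|^2$. For almost all $t$ and all $s\in[a,t]$,
\[
\bigl(Z(s,t)-1\bigr)h_1(t)\le k(t)\int_s^tZ(s,x)h_1(x)\DD x\le\bigl(Z(s,t)+1\bigr)h_1(t).
\]
\end{lemma}

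\begin{proof}
For two solutions $(u,P)$ and $(v,Q)$ of \eqref{lor}, the expression $2uv-\tr(P^\sharp Q)$ has derivative zero, since $(H^\sharp)^\sharp=H$ and $\tr(P^\sharp H^\sharp)=\tr(PH)$.

Let $(u,P)$ come from $y=(w_{21},w_{22})^T$, and let $(v,Q)$ be the solution with $v(s)=1$ and $Q(s)=0$. By Lemma~\ref{series} we have $u\ge0$, $v(t)=Z(s,t)$ and $Q_{22}(t)=2r\int_s^tZ(s,x)h_1(x)\DD x$. Pairing $(v,Q)$ with itself and with $(u,P)$ gives
\[
\det Q=v^2-1,\qquad2uv-\tr(P^\sharp Q)=2u(s)\ge0.
\]
Hence, at the point $t$,
\begin{align*}
2uvP_{22}Q_{22}\ge P_{22}Q_{22}\tr(P^\sharp Q)
&=P_{22}^2\det Q+Q_{22}^2\det P+(P_{22}Q_{12}-Q_{22}P_{12})^2\\
&\ge P_{22}^2(v^2-1)+Q_{22}^2u^2.
\end{align*}
This means that $|uQ_{22}/P_{22}-v|\le1$. It remains to note that $k=2rh_1u/P_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $\eps:=2^{-N/2}$ and $K:=K_H^{[N]}(\cdot\,;r)$. By \eqref{Sw} it suffices to show that
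\begin{equation}\label{pointwise}
(1-\eps)^2K(t)\le k(t)\le(1-\eps)^{-2}K(t)\qquad\text{a.e.}
\end{equation}
If $Z_N(a,t)<\frac1\eps$, then Lemma~\ref{trunc} applies to all subintervals of $(a,t)$. Hence $(1-\eps)U\le U_N\le U$ on $[a,t]$, and \eqref{wform} gives $(1-\eps)K(t)\le k(t)\le(1-\eps)^{-1}K(t)$.

Otherwise Lemma~\ref{trunc} applies to all subintervals of $(\hat s,t)$. It gives
\[
\frac1\eps\le Z(\hat s,t)\le\frac1{\eps(1-\eps)},\qquad
1\le\frac{\int_{\hat s}^tZ(\hat s,x)h_1(x)\DD x}{\int_{\hat s}^tZ_N(\hat s,x)h_1(x)\DD x}\le\frac1{1-\eps}.
\]
Lemma~\ref{window} with $s=\hat s$ now yields $(1-\eps)^2K(t)\le k(t)\le(\frac1{1-\eps}+\eps)K(t)$. Since $\frac1{1-\eps}+\eps\le(1-\eps)^{-2}$, this proves \eqref{pointwise}.
\end{proof}

\section{Algorithmic approach to the counting functions}\label{S4}

We turn to $n_H^\pm$ themselves. For a real matrix $M\ge0$ put
\[
f_M(\theta):=\theta+\arg\bigl(1+\xi_\theta^TJM\xi_\theta+i\,\xi_\theta^TM\xi_\theta\bigr),\qquad\arg\in[0,\pi).
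\]
This makes sense because $\xi_\theta^TM\xi_\theta=0$ implies $M\xi_\theta=0$. The map $f_M$ is the unique lift of $I+JM$ with $\id\le f_M<\id+\pi$, and it depends continuously on $M$. Recall the cases (A)--(C) and the angle $\chi$ from Section~\ref{S23}.

\begin{definition}\label{Ndef}
Let $H\in\bb H_{a,b}$ be definite, $r>0$, $0<\eps\le\frac13$ and $p:=\lceil4\eps^{-2}\rceil$.
\begin{enumerate}
\item \emph{Cells.} Set $\sigma_0:=a$. If $r^2\det\Omega(\sigma_{j-1},b)>\eps^2$, define $\sigma_j$ by $r^2\det\Omega(\sigma_{j-1},\sigma_j)=\eps^2$. Otherwise set $\sigma_j:=b$ and stop. To the cell $(\sigma_{j-1},\sigma_j)$ attach the matrix $M_j:=r\Omega(\sigma_{j-1},\sigma_j)$.
\item \emph{Blocks.} Group the cells into consecutive blocks of $p$ cells. If there is a last cell, its block is called \emph{final} and may be shorter. If the $k$-th block consists of the cells numbered $i,\dots,j$, set
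\[
F_k:=f_{M_j}\circ\dots\circ f_{M_i},\qquad E_k:=f_{(1-\eps)M_j}\circ\dots\circ f_{(1-\eps)M_i}.
\]
\item \emph{Boundary conditions.} Set $\vartheta_0:=\frac\pi2$, and $\vartheta_k:=\chi$ for a final block. For every other block let $\psi_k$ be the smallest point of $[0,\pi)$ at which $F_k-E_k$ is maximal, and define $\vartheta_k\in[\chi,\chi+\pi)$ by $\vartheta_k\equiv E_k(\psi_k)\pmod\pi$.
\item \emph{The sum.} Set
\[
\mc N_{H,\eps}^+(r):=\sum_{k\ge1}\nu_k,\qquad
\nu_k:=\Bigl\lfloor\frac{F_k(\vartheta_{k-1})-\vartheta_k}\pi\Bigr\rfloor.
\]
\end{enumerate}
The number $\mc N_{H,\eps}^-(r)$ is obtained in the same way from the Hamiltonian with $-h_3$ in place of $h_3$.
\end{definition}

\noindent
Step (i) is the partition of \cite[Definition~5.1]{LRW}. By continuity of $\Omega$ it is finite in cases (A) and (B). In case (C) it is infinite and $\sigma_j\to b$, since $\det\Omega(s,b)=\infty$ for all $s$.

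A lift of a matrix $T$ has derivative $\det T/|T\xi_\psi|^2$, so $\psi_k$ is found by solving a quadratic equation. Note that $\vartheta_k$ is computed from the $k$-th block alone. Thus $\nu_k$ depends only on the matrices $M_j$ of two adjacent blocks.

\begin{theorem}\label{T2}
Let $H\in\bb H_{a,b}$ be definite, $r>0$ and $0<\eps\le\frac13$. Then $\nu_k\in\{0,\dots,p\}$ for all $k$, and
\[
n_H^\pm(e^{-3\eps}r)\le\mc N_{H,\eps}^\pm(r)\le n_H^\pm(e^{3\eps}r).
\]
\end{theorem}

\noindent
Before we give the proof, let us record the answer to \eqref{question}. For $l\in\bb N\cup\{\infty\}$ set $\lambda_l^\pm:=\inf\{r>0\mid n_H^\pm(r)\ge l\}$. For discrete spectrum and finite $l$, these are the moduli of the $l$-th positive and the $l$-th negative eigenvalue. In general, $\lambda_\infty^\pm$ is the bottom of the essential spectrum of the part of $\pm A_H$ in $(0,\infty)$.

\begin{corollary}\label{C2}
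Let $H\in\bb H_{a,b}$ be definite.
\begin{enumerate}
\item For all $l\in\bb N\cup\{\infty\}$ we have
$e^{-3\eps}\lambda_l^\pm\le\inf\{r>0\mid\mc N_{H,\eps}^\pm(r)\ge l\}\le e^{3\eps}\lambda_l^\pm$.
\item Let $g$ be regularly varying, with any index $\rho$. Then
\[
\limsup_{r\to\infty}\frac{n_H^\pm(r)}{g(r)}=\lim_{\eps\to0}\,\limsup_{r\to\infty}\frac{\mc N_{H,\eps}^\pm(r)}{g(r)},
\]
and likewise for the limit inferior. In particular,
\[
n_H^\pm(r)\sim g(r)\quad\Longleftrightarrow\quad
\lim_{\eps\to0}\,\limsup_{r\to\infty}\Bigl|\frac{\mc N_{H,\eps}^\pm(r)}{g(r)}-1\Bigr|=0.
\]
The same holds for $n_H$ and $\mc N_{H,\eps}^++\mc N_{H,\eps}^-$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is immediate from Theorem~\ref{T2}. For (ii), divide the inequalities by $g(r)$ and use that $g(e^{\pm3\eps}r)/g(r)\to e^{\pm3\eps\rho}$.
\end{proof}

\subsection{A single cell}

For $S\in\mathrm{SL}_2(\bb R)$ we have $S^{-1}JMS=JS^TMS$. Hence, passing from $H$ to $S^THS$ conjugates all maps $\Theta_{s,t}^\lambda$ and $f_{\lambda\Omega(s,t)}$ by one lift of $S$. If $\det M=\eta^2$ with $\eta>0$, we can choose $S$ with $S^TMS=\eta I$, and $f_{\eta I}=\id+\arctan\eta$. Local normalisations of this kind are familiar from \cite{Rom,BD}.

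\begin{lemma}\label{cell}
Let $\lambda>0$ and $\lambda^2\det\Omega(s,t)\le\eps^2$, where $0<\eps<1$. Then
\[
\Theta_{s,t}^{\lambda/(1+\eps)^2}\le f_{\lambda\Omega(s,t)}\le\Theta_{s,t}^{\lambda/(1-\eps)^2}.
\]
\end{lemma}

\begin{proof}
If $(s,t)$ is indivisible, the transfer matrix from $s$ to $x\in[s,t]$ is $I+\lambda J\Omega(s,x)$. Then $f_{\lambda\Omega(s,t)}=\Theta_{s,t}^\lambda$ by continuity in $x$.

Otherwise we may assume that $\lambda\Omega(s,t)=\eta I$ with $0<\eta\le\eps$. Euclidean rotations preserve this normalisation, so it suffices to compare the maps at the angle $0$. Let $c>0$ and $v(x):=\tan\Theta_{s,x}^{c\lambda}(0)$. Then $v(s)=0$ and $v'=c\lambda|H^{1/2}\binom1v|^2$. As long as $v\le\eta$ on $[s,x]$, the triangle inequality in $L^2$ gives
\[
\biggl|\sqrt{v(x)}-\Bigl(c\lambda\int_s^xh_1\Bigr)^{1/2}\biggr|
\le\Bigl(c\lambda\int_s^xh_2v^2\Bigr)^{1/2}\le\eta\sqrt{c\eta}.
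\]
If $\Theta_{s,t}^{c\lambda}(0)\ge\arctan\eta$, take the first $x$ with $v(x)=\eta$ to obtain $1\le(1+\eta)\sqrt c$. If $\Theta_{s,t}^{c\lambda}(0)\le\arctan\eta$, take $x=t$ to obtain $1\ge(1-\eta)\sqrt c$. Thus $\Theta_{s,t}^{c\lambda}(0)$ is less than $\arctan\eta$ for $c<(1+\eps)^{-2}$, and greater than $\arctan\eta$ for $c>(1-\eps)^{-2}$. The assertion follows by continuity in $c$.
\end{proof}

\subsection{Cutting without loss}

Call a lift a \emph{rotation by} $\alpha\in(0,\pi)$ if it is conjugate, in the group of lifts, to $\id+\alpha$. Its matrix, normalised to have determinant one, is $\cos\alpha\cdot I+\sin\alpha\cdot JG$ with some $G>0$, $\det G=1$. Every lift $f$ with $\id<f<\id+\pi$ is a rotation. Indeed, its matrix has no real eigenvector, so $f$ is conjugate to a translation, which must satisfy the same inequalities.

The next lemma is a form of the reverse triangle inequality in the Lorentzian geometry of $\mathrm{SL}_2(\bb R)$. The monotonicity behind it goes back to M.G.~Krein; cf.\ \cite{LM}.

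\begin{lemma}\label{rot}
Let $R_1,\dots,R_p$ be rotations by $\gamma$, where $p\gamma\ge\pi$. Then there exists $\theta$ with $(R_p\circ\dots\circ R_1)(\theta)\ge\theta+\pi$.
\end{lemma}

\begin{proof}
For $G,G'>0$ with determinant one we have $\tr(G^{-1}G')\ge2$ and
\begin{multline}\label{trace}
\tfrac12\tr\bigl[(\cos\alpha\cdot I+\sin\alpha\cdot JG)(\cos\alpha'\cdot I+\sin\alpha'\cdot JG')\bigr]\\
=\cos\alpha\cos\alpha'-\tfrac12\tr(G^{-1}G')\sin\alpha\sin\alpha'.
\end{multline}
For $\alpha,\alpha'\in(0,\pi)$ this is at most $\cos(\alpha+\alpha')$.

Suppose that the assertion is false. Then $V_j:=R_j\circ\dots\circ R_1$ satisfies $\id<V_j\le V_p<\id+\pi$, so it is a rotation by some $\alpha_j\in(0,\pi)$. Let $j\ge2$ and $\gamma':=\min\{\gamma,\pi-\alpha_{j-1}\}$. Let $R'\le R_j$ be the rotation by $\gamma'$ with the same conjugating lift as $R_j$. Then $\id<R'\circ V_{j-1}\le V_j$. Hence $R'\circ V_{j-1}$ is a rotation, and its half-trace lies in $(-1,\cos(\alpha_{j-1}+\gamma')]$. This forces $\alpha_{j-1}+\gamma'<\pi$, hence $\gamma'=\gamma$, and then $\alpha_j\ge\alpha_{j-1}+\gamma$. We arrive at $\alpha_p\ge p\gamma\ge\pi$, a contradiction.
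\end{proof}

\noindent
We come to the key step. It says that the boundary condition $\vartheta_k$ at the right end of a block can be reached from \emph{every} boundary condition at the left end, if the spectral parameter may be decreased slightly.

\begin{lemma}\label{block}
Assume that the $k$-th block is not final. Then, for every $\vartheta\in\bb R$, the interval $[E_k(\vartheta),F_k(\vartheta)]$ contains a point of $\vartheta_k+\pi\bb Z$.
\end{lemma}

\begin{proof}
All $p$ matrices of the block satisfy $\det M_j=\eps^2$. Hence $f_{M_j}\circ f_{(1-\eps)M_j}^{-1}$ is a rotation by
\[
\gamma:=\arctan\eps-\arctan(\eps-\eps^2)\ge\frac{\eps^2}{1+\eps^2}\ge\frac9{10}\eps^2,
\]
and $p\gamma>\pi$. The identity $(fF)(eE)^{-1}=(fe^{-1})\cdot e(FE^{-1})e^{-1}$ holds in every group. By induction it shows that $F_k\circ E_k^{-1}$ is a composition of $p$ rotations by $\gamma$. Lemma~\ref{rot} and the choice of $\psi_k$ therefore give $F_k(\psi_k)\ge E_k(\psi_k)+\pi$.

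We may assume that $\psi_k\le\vartheta\le\psi_k+\pi$. Then
\[
E_k(\vartheta)\le E_k(\psi_k)+\pi\le F_k(\psi_k)\le F_k(\vartheta),
\]
and $E_k(\psi_k)+\pi\in\vartheta_k+\pi\bb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It suffices to treat the sign $+$. Put
\[
r_-:=\frac{1-\eps}{(1+\eps)^2}\,r,\qquad r_+:=\frac r{(1-\eps)^2}.
\]
On $(0,\frac13)$ the derivatives of $\log(r/r_-)$ and $\log(r_+/r)$ with respect to $\eps$ are $\frac{3-\eps}{1-\eps^2}<3$ and $\frac2{1-\eps}<3$. Hence $e^{-3\eps}r<r_-<r_+<e^{3\eps}r$. By Lemma~\ref{cell}, if the $k$-th block covers the interval $(s,t)$, then
\begin{equation}\label{sand}
\Theta_{s,t}^{r_-}\le E_k\le\Theta_{s,t}^{r_+},\qquad\Theta_{s,t}^{r_-}\le F_k\le\Theta_{s,t}^{r_+}.
\end{equation}

Consider a block that is not final. By definition, $\vartheta_k+\pi\nu_k$ is the largest point of $\vartheta_k+\pi\bb Z$ not exceeding $F_k(\vartheta_{k-1})$. Lemma~\ref{block} yields
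\begin{equation}\label{pseudo}
E_k(\vartheta_{k-1})\le\vartheta_k+\pi\nu_k\le F_k(\vartheta_{k-1}).
\end{equation}
Since $E_k(\vartheta_{k-1})\ge\vartheta_{k-1}\ge\chi>\vartheta_k-\pi$, we have $\nu_k\ge0$. For a final block this is clear. The bound $\nu_k\le p$ follows from $F_k<\id+p\pi$.

Set $\tau_k:=\vartheta_k+\pi(\nu_1+\dots+\nu_k)$, so that $\tau_0=\frac\pi2$. Then \eqref{pseudo} reads $E_k(\tau_{k-1})\le\tau_k\le F_k(\tau_{k-1})$. By \eqref{sand} and induction,
\[
\theta(\sigma_{kp};r_-)\le\tau_k\le\theta(\sigma_{kp};r_+)
\]
for all blocks that are not final. In case (C) we use $\nu_1+\dots+\nu_k=\lfloor\frac1\pi(\tau_k-\chi)\rfloor$ and let $k\to\infty$. In cases (A) and (B) let the $k$-th block be final. Then $\mc N_{H,\eps}^+(r)=\lfloor\frac1\pi(F_k(\tau_{k-1})-\chi)\rfloor$, and $\theta(b;r_-)\le F_k(\tau_{k-1})\le\theta(b;r_+)$ by \eqref{sand}. In all cases we obtain
\[
m_H(r_-)\le\mc N_{H,\eps}^+(r)\le m_H(r_+),
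\]
and Lemma~\ref{osc} completes the proof.
\end{proof}

\subsection{Sharpness}

We show that the size of the cells and the number of cells per summand are both of optimal order. The competing formula may be arbitrary. It is tested only at $r=1$ and in the limit circle case, and it is allowed an additive error.

\begin{theorem}\label{T3}
Let $\eta,\delta>0$ and $L,p\in\bb N$, and let $\Phi$ be any real-valued function of $L$ matrices. For $H\in\bb H_{0,\infty}$ in case {\rm(C)}, define $0=\sigma_0<\sigma_1<\cdots$ and $M_j:=\Omega(\sigma_{j-1},\sigma_j)$ by $\det M_j=\eta^2$, and put $H_m:=H|_{(0,\sigma_m)}$. Assume that, for every such $H$, as $m\to\infty$,
\begin{equation}\label{rule}
n_{H_m}^+(e^{-\delta})-\mathrm o(m)\le\sum_{k\ge0,\ kp+L\le m}\Phi(M_{kp+1},\dots,M_{kp+L})\le n_{H_m}^+(e^\delta)+\mathrm o(m).
\end{equation}
Then
\[
\delta\ge\frac{\min\{2\eta,1\}}{32},\qquad\delta\ge\frac1{2L\eta+32},\qquad\delta\ge\frac1{32\sqrt L}.
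\]
\end{theorem}

\noindent
Theorem~\ref{T2} provides \eqref{rule} with $\eta=\eps$, $L=2p=2\lceil4\eps^{-2}\rceil$ and $\delta=3\eps$, because the first and the last summands are bounded. It therefore attains all three bounds up to absolute constants.

\begin{proof}
We use throughout that $\pi n_{H_m}^+(\lambda)=\theta(\sigma_m;\lambda)+\mathrm O(1)$.

\emph{Step 1: the size of the cells.} Consider a cell on which $H=\diag(1,0)$ on an interval of length $\eta$, followed by $H=\diag(0,1)$ on an interval of length $\eta$. Take $\lambda=e^\delta$ and put $x:=e^\delta\eta$. If $x\le\frac12$, the solution starting at $(1,-1)^T$ stays in the fourth quadrant and ends at $(1+x-x^2,x-1)^T$. It turns by
\[
\arctan\frac{2x-x^2}{2-x^2}\le x\Bigl(1-\frac x4\Bigr).
\]
If $x>\frac12$, the solution starting at $(0,1)^T$ turns by $\arctan x\le\frac{15}{16}x$. In both cases some direction turns by at most $(1-c)x$, where $c:=\frac1{16}\min\{2\eta,1\}$.

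Concatenate copies of this cell, each conjugated by a Euclidean rotation so that the solution enters it in this slow direction. The resulting Hamiltonian has $M_j=\eta I$ for all $j$, and $\theta(\sigma_m;e^\delta)\le\frac\pi2+m(1-c)e^\delta\eta$. The Hamiltonian $H=I$ has the same matrices $M_j$, and for it $\theta(\sigma_m;e^{-\delta})=\frac\pi2+me^{-\delta}\eta$. Hence \eqref{rule} gives $e^{-\delta}\le(1-c)e^\delta$, and so $\delta\ge\frac c2$. This is the first bound. For $\eta>\frac12$ it implies the other two, so from now on let $\eta\le\frac12$.

\emph{Step 2: the number of cells.} Put $G:=\diag(2+\sqrt3,2-\sqrt3)$. For an integer $l\ge L$, let $H$ be equal to $G$ and $G^{-1}$ alternately on intervals of length $l\eta$. All cells have length $\eta$. Let $\Sigma(l)$ be the sum of $\Phi(M_{j+1},\dots,M_{j+L})$ over $0\le j<2l$. Increasing $l$ by one adds one constant $L$-tuple of each of the two kinds. Thus $\Sigma$ is an affine function of $l\ge L$.

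The mean increment of the Pr\"ufer angle per period does not depend on the initial angle, and depends on $\lambda$ and $l$ only through $x=\lambda l\eta$. Denote it by $\pi\varrho(x)$. Applying \eqref{rule} to $H(\cdot+i\eta)$ for $i=0,\dots,p-1$, adding, and letting $m\to\infty$, we obtain
\begin{equation}\label{stair}
\varrho(e^{-\delta}l\eta)\le\Sigma(l)/p\le\varrho(e^\delta l\eta).
\end{equation}
Suppose that $|x-(j+\frac12)\pi|\le1$ with $j\in\bb N_0$. By \eqref{trace}, the transfer matrix over one period has half-trace $1-8\sin^2x<-1$. So it has a real eigenvector, which turns by an odd multiple of $\pi$. The Pr\"ufer map of each half-period is conjugate to $\id+x$, and hence lies strictly between $\id+j\pi$ and $\id+(j+1)\pi$. It follows that $\varrho(x)=2j+1$.

Now take $j:=\lceil L\eta/\pi\rceil$ and
\[
l_1:=\bigl\lfloor(j+\tfrac12)\pi/\eta\bigr\rfloor,\qquad l_2:=l_1+1,\qquad l_3:=\bigl\lfloor(j+\tfrac32)\pi/\eta\bigr\rfloor.
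\]
Then $l_i\ge L$ and $l_i\eta\le L\eta+8$. If $(e^\delta-1)(L\eta+8)\le\frac12$, then \eqref{stair} gives $\Sigma(l_1)=\Sigma(l_2)=(2j+1)p$ and $\Sigma(l_3)=(2j+3)p$. This is impossible for an affine function. Hence
\[
\delta>\log\Bigl(1+\frac1{2L\eta+16}\Bigr)\ge\frac1{2L\eta+17},
\]
which implies the second bound.

For the third bound we may assume that $\delta<\frac1{32}$. Since $\eta\le16\delta$ by Step~1, the last inequality gives $1\le32L\delta^2+\frac{17}{32}$, and the bound follows.
\end{proof}

\section{Additions and examples}\label{S5}

Both applications concern the limit circle case and use the following lemma.

\begin{lemma}\label{add}
Let $H\in\bb H_{a,b}$ be in the limit circle case and let $c\in(a,b)$. Then, as $r\to\infty$,
\[
\mc S_H(r)=\log Z(a,b;r)+\mathrm O(\log r),\qquad
\mc S_H(r)=\mc S_{H|_{(a,c)}}(r)+\mc S_{H|_{(c,b)}}(r)+\mathrm O(\log r).
\]
\end{lemma}

\begin{proof}
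By \eqref{wform} we have $1\le|w_{22}(b;ir)|^2=\mathrm O(r^2)Z(a,b)$. Conversely, \eqref{uform} for the solution with $y(a)=(1,i)^T$ gives $Z(a,b)\le u(b)\le\|W(b;ir)\|^2$. Nevanlinna functions are $\mathrm O(r)$ at $ir$, and $w_{11}=(1+w_{12}w_{21})/w_{22}$. Hence $\|W(b;ir)\|=\mathrm O(r^2)|w_{22}(b;ir)|$, and the first relation follows.

The number $\pi n_H(r)$ differs from $\Theta_{a,b}^r(\frac\pi2)-\Theta_{a,b}^{-r}(\frac\pi2)$ by at most $\pi$. For any lift $f$, the oscillation of $f-\id$ is at most $\pi$. Since $\Theta_{a,b}^\lambda=\Theta_{c,b}^\lambda\circ\Theta_{a,c}^\lambda$, the function $n_H-n_{H|_{(a,c)}}-n_{H|_{(c,b)}}$ is bounded. It vanishes near $0$, so the second relation follows from \eqref{Sdef}.
\end{proof}

\subsection{A comparison result with constant one}

In \cite[Theorem~7.1\,(ii)]{LRW} an inequality between the functions $\det\Omega$ of two Hamiltonians is shown to imply an inequality between the transforms, up to a factor of order $\log r$. The series $Z$ allows us to remove this factor, and hence to compare asymptotics.

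\begin{theorem}\label{T4}
Let $b<\infty$, and let $H,\wt H\in\bb H_{a,b}$ be in the limit circle case.
\begin{enumerate}
\item Let $\gamma>0$. If $\det\Omega_{\wt H}(s,t)\le\gamma^2\det\Omega_H(s,t)$ whenever $t-s$ is sufficiently small, then $\mc S_{\wt H}(r)\le\mc S_H(\gamma r)+\mathrm O(\log r)$.
\item Assume that $\det\Omega_{\wt H}(s,t)=(1+\mathrm o(1))\det\Omega_H(s,t)$ uniformly as $t-s\to0$. If $g$ is regularly varying with index in $(0,2)$, then $n_{\wt H}\sim g$ if and only if $n_H\sim g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{add} we may split $(a,b)$ into finitely many pieces and assume that the inequality in (i) holds for all $s<t$. Consider the integral defining $D_n$, where each of the $n$ factors is allowed to be either $\wt\Delta$ or $\gamma^2\Delta$. Integrate the $j$-th factor over its two variables, keeping the others fixed. By \eqref{dens} the result is $\det\Omega_{\wt H}(x_{2j-2},x_{2j+1})$ or $\gamma^2\det\Omega_H(x_{2j-2},x_{2j+1})$, where $x_0:=a$ and $x_{2n+1}:=b$. All other factors are non-negative. Replacing $\wt\Delta$ by $\gamma^2\Delta$ in one factor therefore does not decrease the integral. After $n$ replacements we obtain $\wt D_n(a,b)\le\gamma^{2n}D_n(a,b)$. Hence $\wt Z(a,b;r)\le Z(a,b;\gamma r)$, and (i) follows from Lemma~\ref{add}.

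For (ii), apply (i) in both directions with $\gamma>1$ arbitrarily close to $1$, and use \eqref{VT}.
\end{proof}

\subsection{Asymptotics for the Weierstra\ss\ function}

Let $0<\alpha<1<\alpha\beta$, and consider $H:=\xi_\varphi\xi_\varphi^T$ on $(0,1)$, where
\[
\varphi(t):=\sum_{n=0}^\infty\alpha^n\cos(\beta^n\pi t).
\]
Put $\rho:=\log\beta/\log(\beta/\alpha)$ and $r_m:=(\beta/\alpha)^m$, so that $r_m^\rho=\beta^m$. By \cite[Theorem~7.4]{LRW} and its proof, $\mc S_H(r)$ is of exact order $r^\rho$ if $\beta$ is an even integer and $\alpha\beta>1+\frac\pi2$. The authors expect that these two restrictions are unnecessary. The next theorem confirms this and gives asymptotics of the type known for self-similar strings \cite{SV,VS}. We do not decide whether the periodic factor is constant.

\begin{theorem}\label{T5}
There is a continuous positive function $\Pi$ with period $\log(\beta/\alpha)$ such that
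\[
\mc S_H(r)\sim r^\rho\,\Pi(\log r),\qquad r\to\infty.
\]
Moreover, there is a non-decreasing function $n_\infty\colon(0,\infty)\to(0,\infty)$ such that $\beta^{-m}n_H(\lambda r_m)\to n_\infty(\lambda)$ at all its points of continuity.
\end{theorem}

\begin{proof}
Fix $\lambda>0$ and $N\ge3$.

\emph{Step 1: the limiting kernel.} Set
\[
\omega(x):=\sum_{n\in\bb Z}\alpha^n\bigl(\cos(\beta^n\pi x)-1\bigr),\qquad v_s(x):=\omega(s+x)-\omega(s).
\]
For $|x|\le\ell$, the $n$-th term of $v_s(x)$ is bounded by $\alpha^n\min\{2,\pi\ell\beta^n\}$, which is summable over $\bb Z$. Hence $s\mapsto v_s\in C[-\ell,0]$ is a uniform limit of trigonometric polynomials. So it is almost periodic and has relatively compact range.

The Hamiltonian $\binom1{v_s}\binom1{v_s}^T$ has density $\Delta_s(x,x')=(\omega(s+x)-\omega(s+x'))^2$. Denote its integral by $\Omega_s$. The almost periodic function $s\mapsto\det\Omega_s(-1,0)$ is positive at $s=1$, because $\omega(1)<\omega(0)$. It therefore exceeds a positive constant on a relatively dense set. By \eqref{dens} we can thus fix $\ell$ such that $2\lambda^2\det\Omega_s(-\ell,0)\ge2^{N/2}$ for all $s$.

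Consider the set of continuous densities $\Delta$ of Hamiltonians on $[-\ell,0]$ with $Z_N(-\ell,0;\lambda)>2^{N/2}$. On this set define
\[
\Psi(\Delta):=\frac{2^{N/2}}{\int_{\hat s}^0Z_N(\hat s,x;\lambda)\DD x}\ge\frac1\ell,
\qquad\text{where }Z_N(\hat s,0;\lambda)=2^{N/2}.
\]
Since $\hat s$ is unique, $\Psi$ is continuous in the uniform norm. The closure of $\{\Delta_s\mid s\in\bb R\}$ is a compact subset of its domain. Hence $s\mapsto\Psi(\Delta_s)$ is almost periodic and has a mean value $\mu_N\in(0,\infty)$.

\emph{Step 2: rescaling.} Split $(0,1)$ into finitely many intervals $(c,c')$ on which $\varphi$ oscillates by at most $\frac\pi4$. On each of them subtract a constant from $\varphi$ so that $h_1\ge\frac12$. The subtraction does not affect $Z$. By Lemma~\ref{add}, $\mc S_H(r)$ is the sum of the transforms of these pieces up to $\mathrm O(\log r)$.

Let $K$ be the kernel of order $N$ of one piece, at $r=\lambda r_m$. Let $t=\beta^{-m}s\in[c+\ell\beta^{-m},c')$. On $[-\ell,0]$, the Hamiltonian $x\mapsto\alpha^{-m}H(\beta^{-m}(s+x))$ has density
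\[
\alpha^{-2m}\sin^2\Bigl(\alpha^m\sum_{n\ge-m}\alpha^n\bigl[\cos(\beta^n\pi(s+x))-\cos(\beta^n\pi(s+x'))\bigr]\Bigr).
\]
Its difference from $\Delta_s(x,x')$ tends to $0$ as $m\to\infty$, uniformly in $s,x,x'$. The function $Z_N(x,x';\lambda)$ of this Hamiltonian equals $Z_N(t+\beta^{-m}x,t+\beta^{-m}x';\lambda r_m)$ for $H$. Since $h_1$ is uniformly continuous and at least $\frac12$, Definition~\ref{Kdef} and Step~1 give
\[
\beta^{-m}K(\beta^{-m}s)=\Psi(\Delta_s)+\mathrm o(1)
\]
uniformly in $s$. On $(c,c+\ell\beta^{-m})$ the function $Z$ stays bounded by Lemma~\ref{trunc}. By \eqref{pointwise} and \eqref{wform}, the integral of $K$ over this interval is $\mathrm O(m)$. Thus $\beta^{-m}\int_c^{c'}K\to(c'-c)\mu_N$.

\emph{Step 3: conclusion.} By Theorem~\ref{T1}, all limit points of the sequence $\beta^{-m}\mc S_H(\lambda r_m)$ lie between $(1-2^{-N/2})^2\mu_N$ and $(1-2^{-N/2})^{-2}\mu_N$. Since $N$ is arbitrary, the sequence has a limit $\mc S_\infty(\lambda)\in(0,\infty)$. From \eqref{Sdef} we get $0\le r\mc S_H'(r)\le2\mc S_H(r)$. Hence the convergence is locally uniform in $\lambda$, and $\mc S_\infty$ is continuous. Clearly $\mc S_\infty(\lambda\beta/\alpha)=\beta\mc S_\infty(\lambda)$. The first assertion follows with $\Pi(x):=e^{-\rho x}\mc S_\infty(e^x)$.

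Since $n_H(r)\log2\le\mc S_H(r)$ and $n_H$ vanishes near $0$, the non-decreasing functions $\lambda\mapsto\beta^{-m}n_H(\lambda r_m)$ are bounded by a fixed multiple of $\lambda^\rho$. By dominated convergence, the transform \eqref{Sdef} of any pointwise limit of a subsequence is $\mc S_\infty$. Helly's theorem and the uniqueness theorem for Stieltjes transforms now give convergence to a function $n_\infty$ at its points of continuity. This function does not vanish identically, is monotone, and satisfies $n_\infty(\lambda\beta/\alpha)=\beta n_\infty(\lambda)$ a.e. Hence it is positive.
\end{proof}

\end{document}
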